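\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\rS}{\mathrm S}
\newcommand{\rJ}{\mathrm J}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cvd}{\xrightarrow[n\to\infty]{\text{(d)}}}

\begin{document}

\title[CLT for factors of i.i.d.\ and pure phases on trees]
{Central limit theorem for all factors of i.i.d.\ and all pure phases on regular trees}
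\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A factor of i.i.d.\ on a regular tree is a random field obtained by applying the same measurable rule, at every vertex, to independent labels. We prove that the sums over spheres and over balls of every non-constant square-integrable factor of i.i.d.\ are asymptotically Gaussian. Nothing is assumed on the rule or on the decay of correlations. The same holds for the factors of any invariant Markov random field with trivial tail, and thus for all invariant pure phases of finite-range models, critical ones included. Both statements are false on Euclidean lattices. There are two regimes, separated by the convergence of an explicit series. The first absolute moment gives a correct normalization in both, and we show on an example that the standard deviation need not.
\end{abstract}

\maketitle

\section{Introduction}

Invariant random fields on a regular tree describe spin systems on the Bethe lattice, the transmission of a trait along a genealogy, and the output of local algorithms on graphs of large girth. Two families are central: the pure phases of finite-range models, and the factors of i.i.d., for which we refer to \cite{Lyons}. The fluctuations of sums over large spheres are well understood when the field is a function of the current state of a tree-indexed Markov chain. If each vertex has $q$ children and $\alpha$ is the second eigenvalue of the chain, Kesten and Stigum \cite{KS} found a Gaussian limit for $q\alpha^2\leq 1$ and an almost sure, in general non-Gaussian, limit for $q\alpha^2>1$. General state spaces are treated in \cite{Guyon,BD}.

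These results use the Markov structure of the summands and a rate of ergodicity. Neither is available for a general observable of a pure phase, or for a general factor of i.i.d. The classical block arguments, such as Newman's \cite{Newman}, need the boundary of a large box to be negligible, and the general theorem of Bj\"orklund and Gorodnik \cite{BG} for group actions needs subexponential growth. As far as we know, the question of which factors of i.i.d.\ and which pure phases satisfy the central limit theorem on a tree has remained open.
\medskip

We show that all of them do. More precisely, let $(X_x)$ be a centered, non-zero, square-integrable factor of an invariant Markov random field with trivial tail, on the regular tree of degree $q+1\geq 3$. Let $M_n$ be its sum over the sphere, or over the ball, of radius $n$. Then (Corollary \ref{cor:main})
\[
\frac{M_n}{\sqrt{\pi/2}\;\E|M_n|}\cvd \cn(0,1).
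\]
Nothing of this kind is true on Euclidean lattices. For the Bernoulli shift on $\Z$, the central limit theorem fails for a generic square-integrable observable \cite{Volny}. On $\Z^2$, the critical Ising model has a unique Gibbs measure and a non-Gaussian magnetization \cite{CGN}.

We also determine when the usual scale $q^{n/2}$ is the right one. If $c_k$ is the mean covariance at distance $k$, this happens if and only if $\sum_k q^kc_{2k}$ converges. For $c_k=\alpha^k$, this is the condition $q\alpha^2<1$. We call this case sub-critical and the other one critical. In the sub-critical case the proof is an $L^2$ approximation. It works because the indicator function of a sphere is spread over the whole spectrum of the tree, and it is akin to the central limit theorems for Fourier transforms at almost every frequency, see \cite{PW} and \cite{Bjorklund}.

The critical case is the main part of the paper, since no approximation by local observables is possible there. We write the sum over a branch of the tree as a martingale. Its square function is, up to a bounded error, the quadratic mean of the square functions of the $q$ sub-branches. The expectations of all these square functions agree on average up to a bounded error, so there is almost equality in the inequality between the arithmetic and quadratic means. The square function is therefore almost invariant, and by non-amenability it is almost constant.

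The closest earlier result to this part is the theorem of Backhausz and Szegedy \cite{BS}, proved with entropy inequalities. It implies that an eigenfunction of the adjacency operator with finite variance, which is a weak limit of factors of i.i.d.\ equivariant under all automorphisms, is Gaussian. Our critical sums, divided by their standard deviation, are approximate eigenfunctions of the square of that operator. However, they may tend to $0$ in probability along a subsequence, see Section \ref{sec:example}. We use neither entropy nor the full automorphism group. The normalization by the first absolute moment goes back, for mixing sequences, to \cite{DDP}.
\medskip

Section \ref{sec:model} contains the model, the assumption and the spectral notation. The results are stated in Section \ref{sec:results} and illustrated in Section \ref{sec:appli}. The martingales are built in Section \ref{sec:mart}. The sub-critical case is proved in Section \ref{sec:proof-sub} and the critical case in Section \ref{sec:proof-crit}. Both rely on a martingale limit theorem, which is given in Section \ref{sec:mclt}.

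\section{Model and assumptions}\label{sec:model}

\subsection{Invariant fields and their factors}
Fix an integer $q\geq 2$ and set $d=q+1$. Let $\T$ be a free product of $a$ copies of $\Z$ and $b$ copies of $\Z/2\Z$, with $2a+b=d$. Its Cayley graph for the standard generators is the $d$-regular tree, with which we identify it. We write $o$ for the identity and $|x|$ for the word length, so that the distance from $x$ to $y$ is $|x^{-1}y|$. The sphere and the ball of radius $n\in\N=\{0,1,\ldots\}$ are
\[
\G_n=\{x:\,|x|=n\}\quad\text{and}\quad \T_n=\{x:\,|x|\leq n\}.
\]

Let $\xi=(\xi_x,\,x\in\T)$ be a random field with values in a standard Borel space, and let $\mu$ be its law. We always suppose that $\xi$ is \emph{invariant}: $(\xi_{gx},\,x\in\T)$ has law $\mu$ for all $g\in\T$. This is weaker than invariance under all automorphisms of the tree. The formula
\[
U_gf(\xi)=f\big((\xi_{gx},\,x\in\T)\big)
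\]
defines a unitary representation of $\T$ on the space $L^2_0(\mu)$ of centered square-integrable functions. For a real-valued $f\in L_0^2(\mu)$, the field $(U_xf,\,x\in\T)$ is called a \emph{factor} of $\xi$. The function $f$ may depend on all the coordinates.

\subsection{Assumptions}
The following assumption is in force in all our statements.

\begin{hyp}\label{hyp:main}
The invariant field $\xi$ has the two following properties.
\begin{itemize}
\item[(i)] (Markov property.) There is $r_0\in\N$ such that, for all $r\in\N$, the conditional law of $(\xi_x,\,x\in\T_r)$ given $(\xi_x,\,x\notin\T_r)$ depends only on $(\xi_x,\,x\in\T_{r+r_0}\setminus\T_r)$.
\item[(ii)] (Purity.) The tail $\sigma$-field $\bigcap_r\sigma(\xi_x,\,x\notin\T_r)$ is trivial.
\end{itemize}
\end{hyp}

\begin{ex}
An i.i.d.\ field satisfies Assumption \ref{hyp:main}. Its factors need be neither Markov nor tail-trivial, see \cite{Lyons}. An invariant Gibbs measure for a finite-range interaction satisfies (i), and it satisfies (ii) exactly when it is extremal among all Gibbs measures, that is, when it is a pure phase. Hard constraints and unbounded spins are allowed.
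\end{ex}

\subsection{Notation for sums over spheres and balls}
For a finite set $B\subset\T$ and $f\in L^2_0(\mu)$, let $M_B(f)=\sum_{x\in B}U_xf$. Throughout, $(\A_n)$ stands for either of the sequences $(\G_n)$ and $(\T_n)$, and
\[
\boxed{N_n(f)=q^{-n/2}M_{\A_n}(f).}
\]
Let $A_n=\sum_{x\in\G_n}U_x$ and $A=A_1$. The next lemma is known for factors of i.i.d., see \cite{BV}. It is proved in Section \ref{sec:jumps}.

\begin{lem}\label{lem:spec}
The self-adjoint operator $A$ on $L_0^2(\mu)$ has its spectrum in $[-2\sqrt q,2\sqrt q]$, and all its spectral measures are absolutely continuous.
\end{lem}

We write the spectral variable as $2\sqrt q\cos\lambda$ with $\lambda\in[0,\pi]$, and we denote by $\nu_f$ the spectral measure of $f$ in the variable $\lambda$. We have $A^2=A_2+d$ and $AA_n=A_{n+1}+qA_{n-1}$ for $n\geq2$. Hence, for $n\geq 1$, $N_n(f)=h_n(A)f$, where the polynomial $h_n$ is given by
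\begin{equation}\label{eq:hn}
h_n(2\sqrt q\cos\lambda)=\frac{\operatorname{Im}\big(e^{in\lambda}\psi(\lambda)\big)}{\sin\lambda},
\qquad
\psi(\lambda)=
\begin{cases}
e^{i\lambda}-q^{-1}e^{-i\lambda}&\text{for spheres,}\\
e^{i\lambda}+q^{-1/2}&\text{for balls.}
\end{cases}
\end{equation}
In both cases $1-q^{-1/2}\leq|\psi|\leq 2$. Since $|\sin j\lambda|\leq j\sin\lambda$, we have on $[-2\sqrt q,2\sqrt q]$, for $n,j\geq 1$:
\begin{equation}\label{eq:hn-bounds}
|h_n|\leq 2(n+1)\quad\text{and}\quad |h_{n+2j}-h_n|\leq 4j .
\end{equation}
The square of the first expression in \eqref{eq:hn} is $(|\psi|^2-\operatorname{Re}(e^{2in\lambda}\psi^2))/(2\sin^2\lambda)$. The Riemann--Lebesgue lemma thus gives
\begin{equation}\label{eq:Sigma}
\lim_{n\to\infty}\E[N_n(f)^2]=\Sigma(f),\quad\text{where}\quad
\Sigma(f)=\frac12\int_0^\pi\frac{|\psi(\lambda)|^2}{\sin^2\lambda}\,\nu_f(d\lambda)\in[0,+\infty].
\end{equation}
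(When the integral is infinite, apply the lemma on compact subsets of $(0,\pi)$.) We have $\Sigma(f)>0$ unless $f=0$. The finiteness of $\Sigma(f)$ does not depend on the choice between spheres and balls.

\begin{rem}\label{rem:cov}
Let $c_k=|\G_k|^{-1}\sum_{x\in\G_k}\E[f\,U_xf]$ and $s_n=\sum_{k=1}^nq^kc_{2k}$. The operator $A_n^2$ is a linear combination of $A_0,A_2,\ldots,A_{2n}$. Counting the pairs of points of $\G_n$ at a given distance, we get for $n\geq1$:
\[
|\G_n|^{-1}\,\E[M_{\G_n}(f)^2]=c_0+s_n-q^{-1}s_{n-1}.
\]
As $q>1$, the right-hand side converges if and only if $(s_n)$ does. Therefore
\[
\Sigma(f)<+\infty\quad\Longleftrightarrow\quad \sum_{k\geq1}q^kc_{2k}\ \text{ converges,}
\]
and in that case the variance of $|\G_n|^{-1/2}M_{\G_n}(f)$ tends to $c_0+(1-q^{-1})\sum_{k\geq1}q^kc_{2k}$.
\end{rem}

\section{Main results}\label{sec:results}

\subsection{The sub-critical case: $\Sigma(f)<+\infty$}
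The following result is proved in Section \ref{sec:proof-sub}.

\begin{theo}\label{theo:sub}
Let $f\in L_0^2(\mu)$ be such that $\Sigma(f)<+\infty$. Then
\[
N_n(f)\cvd\cn(0,\Sigma(f)).
\]
\end{theo}

\subsection{The critical case: $\Sigma(f)=+\infty$}
The two theorems below are proved in Section \ref{sec:proof-crit}. The first one says that a sum can be much larger than $q^{n/2}$ in $L^1$ only by being Gaussian. It allows the observable to depend on $n$.

\begin{theo}\label{theo:large}
Let $(f_n)$ be a sequence in $L^2_0(\mu)$ such that $\|f_n\|_2=1$ and $\E|N_n(f_n)|\to+\infty$. Then
\[
\frac{N_n(f_n)}{\sqrt{\pi/2}\;\E|N_n(f_n)|}\cvd\cn(0,1).
\]
\end{theo}

The second one says that, for a fixed observable, the divergence of the variance cannot be due to rare events alone.

\begin{theo}\label{theo:crit}
Let $f\in L_0^2(\mu)$ be such that $\Sigma(f)=+\infty$. Then $\E|N_n(f)|\to+\infty$.
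\end{theo}

\subsection{The general case}
The two regimes combine into a statement with no condition on $f$. Its last assertion shows that there is no super-critical regime.

\begin{cor}\label{cor:main}
For every non-zero $f\in L^2_0(\mu)$, we have
\[
\frac{M_{\A_n}(f)}{\sqrt{\pi/2}\;\E|M_{\A_n}(f)|}\cvd\cn(0,1).
\]
The sequence $(N_n(f))$ is tight if and only if $\sum_kq^kc_{2k}$ converges. In all cases, $\E[N_n(f)^2]=o(n^2)$.
\end{cor}

\begin{proof}
We may take $\|f\|_2=1$. If $\Sigma(f)<+\infty$, then $(N_n(f))$ is bounded in $L^2$. So Theorem \ref{theo:sub} also gives $\E|N_n(f)|\to\sqrt{2\Sigma(f)/\pi}>0$, and the convergence follows. If $\Sigma(f)=+\infty$, Theorems \ref{theo:large} and \ref{theo:crit} give the convergence, and show that $|N_n(f)|\to\infty$ in probability. Remark \ref{rem:cov} then yields the tightness criterion. Finally, $h_n/n$ is bounded by \eqref{eq:hn-bounds} and tends to $0$ on $(-2\sqrt q,2\sqrt q)$, so the last assertion follows by dominated convergence.
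\end{proof}

\begin{rem}
Purity cannot be dropped. Let $\xi$ be the uniformly random covering map from $\T$ onto the complete graph on $\{0,\ldots,d\}$. It is an invariant Markov field. The function $f=\ind_{\{\xi_o=0\}}-(d+1)^{-1}$ satisfies $Af=-f$. So $N_n(f)=h_n(-1)f$ is bounded in $L^2$ and takes at most two values. We do not know whether the Markov property can be dropped.
\end{rem}

\section{Applications and examples}\label{sec:appli}

\subsection{The Ising model}
Consider the ferromagnetic Ising model without field at inverse temperature $\beta$, and let $\alpha=\tanh\beta$. The plus state is pure for all $\beta$. The free state is pure if and only if $q\alpha^2\leq1$, see \cite{BRZ}. In all these states, Corollary \ref{cor:main} applies to every square-integrable function of the whole configuration, for instance to any non-constant bounded function of the sign cluster of the origin, once centered. For the spin $f=\xi_o$ in the free state, we have $c_{2k}=\alpha^{2k}$. Our two regimes are then $q\alpha^2<1$ and $q\alpha^2=1$, as in \cite{KS}.

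\subsection{The standard deviation can be a wrong normalization}\label{sec:example}
We take $\A_n=\T_n$, and $C$ denotes constants depending only on $q$. Let $n_k=2^{4^k}$. Let $(\zeta_x^k,\,x\in\T,\,k\geq1)$ be independent symmetric random variables, with $|\zeta^k_x|=q^{n_k}$ with probability $q^{-2n_k}$ and $\zeta_x^k=0$ otherwise. The function
\[
f=\sum_{k\geq1}2^{-k}g_k,\quad\text{with}\quad g_k=h_{n_k}(A)\,\zeta^k_o=q^{-n_k/2}\sum_{y\in\T_{n_k}}\zeta^k_y,
\]
defines a square-integrable factor of i.i.d.

Let $n=n_k$ with $k\geq2$. We have $N_n(g_k)=q^{-n}\sum_y|\T_n\cap y\T_n|\,\zeta_y^k$. If $|y|=2j\leq 2n$, then $\T_n\cap y\T_n$ contains a ball of radius $n-j$, and so has at least $q^{n-j}$ points. There are at least $q^{2j}$ such $y$. By independence, $\E[N_n(f)^2]\geq4^{-k}n_k=4^{-k}n_{k-1}^4$.

On the other hand, for $j<k$, \eqref{eq:hn-bounds} gives $\|N_n(g_j)\|_2=\|h_{n_j}(A)N_n(\zeta_o^j)\|_2\leq Cn_j$. For $j\geq k$, we have $\E|N_n(g_j)|\leq Cq^{(n+n_j)/2}\,\E|\zeta^j_o|\leq C$. Hence $\E|N_n(f)|\leq Cn_{k-1}$. So $M_{\T_n}(f)$ divided by its standard deviation tends to $0$ in $L^1$ along $(n_k)$, although Corollary \ref{cor:main} applies.

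\section{A martingale decomposition}\label{sec:mart}

\subsection{A resampling dynamics}
Let $\gamma$ be the probability measure on $\N$ with $\gamma_r$ proportional to $d^{-3r}$. We attach to each $x\in\T$ an independent Poisson process of times with rate $1$. Each time carries independent marks $r$ and $u$, with $r$ of law $\gamma$ and $u$ uniform on $[0,1]$. We call $\Pi$ the resulting Poisson measure. At an atom $(x,t,r,u)$ of $\Pi$, the spins in the ball $x\T_r$ are resampled, by means of $u$, from their conditional law under $\mu$ given the other spins. We use the translate by $x$ of a fixed version of this law for $\T_r$, which only reads the spins in $\T_{r+r_0}$.

This dynamics is well defined from any initial configuration. Indeed, to compute a spin at time $t$, explore backwards in time the sites and atoms on which it may depend. A given site is covered by an update of radius $r$ at rate $\gamma_r|\T_r|$, and such an update adds at most $|\T_{r+r_0}|$ sites to the exploration. As $\sum_r\gamma_r|\T_r||\T_{r+r_0}|<\infty$, the exploration is dominated by a non-explosive branching process. It is thus finite on bounded time intervals. We denote by $(P_t)$ the semigroup of the dynamics. The next lemma is a variant of a result of Holley and Stroock \cite{HS}.

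\begin{lem}\label{lem:erg}
The measure $\mu$ is invariant for $(P_t)$, and $\lim_{t\to\infty}\|P_tf\|_2=0$ for all $f\in L^2_0(\mu)$.
\end{lem}

\begin{proof}
Let $K_{x,r}$ be the conditional expectation given the spins outside $x\T_r$. For a finite set $\Lambda\subset\T$, keep only the atoms with $x\in\Lambda$. This dynamics preserves $\mu$, and its semigroup on $L^2(\mu)$ is $P^\Lambda_t=e^{-tL_\Lambda}$, where
\[
L_\Lambda=\sum_{x\in\Lambda}\sum_{r\in\N}\gamma_r(I-K_{x,r})
\]
is bounded, self-adjoint and non-negative. The exploration is finite and does not depend on the initial configuration. Hence $P_t^\Lambda f\to P_tf$ uniformly as $\Lambda\uparrow\T$, for every bounded $f$ depending on finitely many spins. It follows that $\mu$ is invariant, that $P_t^\Lambda\to P_t$ strongly on $L^2(\mu)$, and that $P_t$ is a non-negative self-adjoint contraction.

By the spectral theorem, it remains to check that $f\in L_0^2(\mu)$ and $P_1f=f$ imply $f=0$. Set $f_\Lambda=P_1^\Lambda f$, so that $f_\Lambda\to f$. Since $2se^{-2s}\leq1-e^{-2s}$ for $s\geq0$, we have, as soon as $o\in\Lambda$:
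\[
2\gamma_r\|f_\Lambda-K_{o,r}f_\Lambda\|_2^2\leq2\langle f_\Lambda,L_\Lambda f_\Lambda\rangle\leq\|f\|_2^2-\|f_\Lambda\|_2^2\longrightarrow0.
\]
Thus $f=K_{o,r}f$ for all $r$, and $f=0$ by Assumption \ref{hyp:main} (ii).
\end{proof}

By Kolmogorov's extension theorem, we can build a stationary version $(\xi^t,\,t\leq0)$ of the dynamics, together with $\Pi$, on a canonical space $\Omega$. Let $\cf_t$ be the completed $\sigma$-field generated by the configurations and the atoms up to time $t$. For $s<t\leq0$, the restriction of $\Pi$ to $(s,t]$ is independent of $\cf_s$, and together with $\cf_s$ it generates $\cf_t$. The group $\T$ acts on $\Omega$ by translating the spins and the atoms, and this action preserves $\P$ and each $\cf_t$. We keep the notation $U_g$ for the action on random variables. We write $L^2_0(\Omega)$ for the centered square-integrable $\cf_0$-measurable variables, and we identify $f\in L^2_0(\mu)$ with $f(\xi^0)$.

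The $\sigma$-field $\bigcap_t\cf_t$ is trivial. Indeed, let $F\in L_0^2(\Omega)$ be a function of $\xi^{s}$ and of the atoms in $(s,0]$. Then $\E[F|\cf_s]=g(\xi^s)$ for some $g\in L^2_0(\mu)$. By Lemma \ref{lem:erg}, $\E[F|\cf_t]=P_{s-t}g(\xi^t)$ tends to $0$ in $L^2$ as $t\to-\infty$. Such variables $F$ are dense in $L^2_0(\Omega)$.

\subsection{Jumps and square functions}\label{sec:jumps}
For $F\in L_0^2(\Omega)$, let $(F_t,\,t\leq0)$ be the c\`adl\`ag version of $\E[F|\cf_t]$. It tends to $0$ at $-\infty$. We use the representation theorem for Poisson measures: in the filtration generated by an initial $\sigma$-field and an independent Poisson measure, every square-integrable martingale is its initial value plus a stochastic integral against the compensated measure. (See \cite[Theorem III.4.34]{JS}, coding $\Pi$ as the jump measure of a L\'evy process.) We apply it on $[s,0]$ and let $s\to-\infty$. This shows that $(F_t)$ is purely discontinuous, that it jumps only at the times of $\Pi$, and that $\E[F^2]=\E\sum_t(\Delta F_t)^2$.

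Let $D_xF\in\ell^2(\N)$ be the list of the jumps of $(F_t)$ at the Poisson times attached to $x$, numbered backwards from time $0$, and let $|D_xF|$ be its norm. For $B\subset\T$, we set
\[
\rS_B(F)=\Big(\sum_{x\in B}|D_xF|^2\Big)^{1/2},\qquad \rS(F)=\rS_\T(F),\qquad \rJ(F)=\sup_{x\in\T}|D_xF|.
\]
These are random seminorms. The quadratic variation of $(F_t)$ is $\rS(F)^2$, and all its jumps are bounded by $\rJ(F)\leq\rS(F)$. The map $F\mapsto DF=(D_xF,\,x\in\T)$ is a linear isometry from $L_0^2(\Omega)$ into $\ch=L^2(\Omega;\ell^2(\T\times\N))$. The filtration is invariant, so that
\begin{equation}\label{eq:equiv}
DU_g=V_gD,\quad\text{where}\quad (V_g\eta)_x=U_g\eta_{g^{-1}x}\quad\text{for }\eta\in\ch.
\end{equation}

The unitary map $\eta\mapsto(U_x^{-1}\eta_x,\,x\in\T)$ turns $V$ into a multiple of the left regular representation of $\T$. By Kesten \cite{Kesten}, the adjacency operator on $\ell^2(\T)$ has spectrum $[-2\sqrt q,2\sqrt q]$, and this spectrum is absolutely continuous. This proves Lemma \ref{lem:spec}, and its conclusion holds on all of $L_0^2(\Omega)$. The coefficients of the regular representation vanish at infinity, so we also get
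\begin{equation}\label{eq:mixing}
\lim_{|x|\to\infty}\E[F\,U_xF]=0\quad\text{for all }F\in L^2_0(\Omega).
\end{equation}

The last consequence we need is an expansion inequality, of the kind used in \cite{LN} for factors of i.i.d.

\begin{lem}\label{lem:poincare}
For every integrable $\cf_0$-measurable random variable $G$, we have
\[
\E\big|G-\E[G]\big|\leq\frac1{(q-1)^2}\sum_{g\in\G_2}\E|G-U_gG|.
\]
\end{lem}

\begin{proof}
On $L_0^2(\Omega)$ we have $A_2=A^2-d\leq3q-1$, while $|\G_2|=q^2+q$. Hence, for any event $H\in\cf_0$,
\[
\sum_{g\in\G_2}\E|\ind_H-U_g\ind_H|=2\big\langle\ind_H,(|\G_2|-A_2)\ind_H\big\rangle\geq2(q-1)^2\,\P(H)\P(H^c).
\]
Take $H=\{G>t\}$ and integrate over $t\in\R$. The right-hand side becomes $(q-1)^2\E|G-G'|$, with $G'$ an independent copy of $G$. Jensen's inequality concludes.
\end{proof}

\section{Proof of Theorem \ref{theo:sub}}\label{sec:proof-sub}

We begin with a lemma which is used in both regimes.

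\begin{lem}\label{lem:bounded}
Let $(p_n)$ be real polynomials, uniformly bounded on $[-2\sqrt q,2\sqrt q]$. Expand $p_n(A)=\sum_yw_n(y)U_y$ in the group algebra, and assume that $\|w_n\|_\infty\to0$. Let $g\in L^2_0(\mu)$ be such that $\|p_n(A)g\|_2\to\sigma$. Then $p_n(A)g$ converges in distribution to $\cn(0,\sigma^2)$, and $\E|p_n(A)g|\to\sigma\sqrt{2/\pi}$.
\end{lem}

\begin{proof}
Let $T_n=\sum_yw_n(y)V_y$. Since $V$ is a multiple of the regular representation, the norms of $T_n$ on $\ch$ are bounded, and so are the norms $\|w_n\|_2$. For $\eta\in\ch$, write $|\eta|$ for its random norm in $\ell^2(\T\times\N)$. We claim that, for all $\eta\in\ch$,
\begin{equation}\label{eq:claim}
\Var(|T_n\eta|)\to0\quad\text{and}\quad\E\Big[\sup_x|(T_n\eta)_x|^2\Big]\to0.
\end{equation}
The square roots of these two quantities are Lipschitz functions of $\eta$, uniformly in $n$. We may therefore assume that $|\eta|$ is bounded and that $\eta_z=0$ outside a finite set $B$. Then
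\[
(T_n\eta)_x=\sum_{z\in B}w_n(xz^{-1})\,U_{xz^{-1}}\eta_z,
\]
and the second part of \eqref{eq:claim} follows from $\|w_n\|_\infty\to0$. Moreover,
\[
|T_n\eta|^2=\sum_{z,z'\in B}\ \sum_{x\in\T}w_n(xz^{-1})\,w_n(xz'^{-1})\,U_xG_{z,z'},
\]
where $G_{z,z'}=\langle U_z^{-1}\eta_z,U_{z'}^{-1}\eta_{z'}\rangle_{\ell^2(\N)}$ is bounded. Each inner sum has the form $\sum_xb_n(x)U_xG$, with $\|b_n\|_1\leq\|w_n\|_2^2$ and $\|b_n\|_\infty\to0$. By \eqref{eq:mixing}, for every $\delta>0$ there is a finite $C_\delta$ such that its variance is at most $\delta\|b_n\|_1^2+C_\delta\|b_n\|_1\|b_n\|_\infty$. Thus $\Var(|T_n\eta|^2)\to0$. As $\Var(\sqrt Z)\leq\E|Z-\E[Z]|$ for $Z\geq0$, this proves \eqref{eq:claim}.

Now take $\eta=Dg$, so that $T_n\eta=D(p_n(A)g)$ by \eqref{eq:equiv}. We get that $\rS(p_n(A)g)\to\sigma$ and $\rJ(p_n(A)g)\to0$ in $L^2$. Lemma \ref{lem:mclt} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sub}]
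Let $f^{(k)}$ be the spectral projection of $f$ on $\{\sin\lambda\geq1/k\}$. We can write $f^{(k)}=(4q-A^2)g$ with $g\in L^2_0(\mu)$. By \eqref{eq:hn}, the polynomials $p_n(z)=(4q-z^2)h_n(z)$ are uniformly bounded on $[-2\sqrt q,2\sqrt q]$. Their coefficients $w_n$ are the convolution of $q^{-n/2}\ind_{\A_n}$ with a fixed finitely supported function, so $\|w_n\|_\infty\to0$. By Lemma \ref{lem:bounded} and \eqref{eq:Sigma}, $N_n(f^{(k)})$ converges in distribution to $\cn(0,\Sigma(f^{(k)}))$. As $k\to\infty$, we have $\Sigma(f^{(k)})\to\Sigma(f)$ and
\[
\sup_{n\geq1}\E\big[N_n(f-f^{(k)})^2\big]\leq4\int_{\{\sin\lambda<1/k\}}\frac{\nu_f(d\lambda)}{\sin^2\lambda}\longrightarrow0.
\]
The theorem follows.
\end{proof}

\section{Proof of Theorems \ref{theo:large} and \ref{theo:crit}}\label{sec:proof-crit}

In this section, $f\in L_0^2(\mu)$ has norm $1$, and we write $N_n=N_n(f)$. The letter $C$ stands for finite constants which depend only on $q$.

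For an oriented edge $e=(e^-,e^+)$, let $\bar e$ be the reversed edge, and let $\T(e)$ be the set of vertices closer to $e^+$ than to $e^-$. Let $E_v$ be the set of the $d$ edges with $e^-=v$. The branches $\T(e)$, $e\in E_v$, are disjoint. We write $e'\succ e$ when $e'$ is one of the $q$ \emph{successors} of $e$, that is, when $e'\in E_{e^+}\setminus\{\bar e\}$. We set
\[
Y_n(e)=q^{-n/2}M_{\T(e)\cap e^+\A_n}(f),\qquad R_n(e)=\rS(Y_n(e)),\qquad m_n=\frac1d\sum_{e\in E_o}\E[R_n(e)].
\]
By \eqref{eq:equiv}, $U_gR_n(e)=R_n(ge)$. With $\iota=0$ for spheres and $\iota=1$ for balls, we have for $n\in\N$:
\begin{align}
Y_{n+1}(e)&=q^{-1/2}\sum_{e'\succ e}Y_n(e')+\iota\,q^{-(n+1)/2}\,U_{e^+}f,\label{eq:recY}\\
N_{n+1}&=q^{-1/2}\sum_{e\in E_o}Y_n(e)+\iota\,q^{-(n+1)/2}f.\label{eq:recN}
\end{align}
From \eqref{eq:recN} and Davis' inequality \eqref{eq:davis}, we get
\begin{equation}\label{eq:L1-m}
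\E|N_{n+1}|\leq C(1+m_n).
\end{equation}

Although $Y_n(e)$ may be large, it varies slowly with $n$.

\begin{lem}\label{lem:slow}
For all $n\in\N$ and all $e$, we have $\|Y_{n+2}(e)-Y_n(e)\|_2\leq C$. In particular, $|m_{n+2}-m_n|\leq C$.
\end{lem}

\begin{proof}
Let $\delta_n=\sup_e\|Y_{n+2}(e)-Y_n(e)\|_2$. Clearly $\delta_0\leq C$. For $n\geq1$, cutting the set $e^+\A_n$ along $e$ gives
\[
U_{e^+}N_n=Y_n(e)+q^{-1/2}Y_{n-1}(\bar e).
\]
By \eqref{eq:hn-bounds}, $\|N_{n+2}-N_n\|_2\leq4$. So $\delta_n\leq4+q^{-1/2}\delta_{n-1}$, and $\delta_n\leq C$. For the last assertion, use that $\E|R_{n+2}(e)-R_n(e)|\leq\|\rS(Y_{n+2}(e)-Y_n(e))\|_2\leq\delta_n$.
\end{proof}

Next, the updates attached to sites outside a branch contribute little to the sum over this branch. We set
\[
\kappa_j=\Big(\sum_{|z|>j}\E\big[|D_zf|^2\big]\Big)^{1/2}\quad\text{and}\quad
\varepsilon_n=q^{-n/2}+\sum_{j=0}^nq^{-(n-j)/2}\kappa_j .
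\]
Since $D$ is an isometry, $\kappa_j\leq1$ and $\kappa_j\to0$. Thus $\varepsilon_n\leq C$, and $\varepsilon_n\to0$ when $f$ is fixed.

\begin{lem}\label{lem:out}
For all $n\in\N$ and all $e$, we have $\|\rS_{\T\setminus\T(e)}(Y_n(e))\|_2\leq\varepsilon_n$.
\end{lem}

\begin{proof}
By invariance we may take $e^-=o$. The set $B_j=\T(e)\cap\G_{j+1}$ has $q^j$ elements. By the Cauchy--Schwarz inequality and \eqref{eq:equiv},
\[
\E\big[\rS_{\T\setminus\T(e)}(M_{B_j}(f))^2\big]\leq q^j\sum_{y\in B_j}\ \sum_{x\notin\T(e)}\E\big[|D_{y^{-1}x}f|^2\big].
\]
In this sum, the geodesic from $y$ to $x$ goes through $o$. So the concatenation of the reduced words of $y^{-1}$ and $x$ is reduced, and $y^{-1}$ is the prefix of length $j+1$ of $y^{-1}x$. The map $(y,x)\mapsto y^{-1}x$ is therefore injective, with values in $\{z:\,|z|>j\}$. The right-hand side is thus at most $q^j\kappa_j^2$. Finally, $\T(e)\cap e^+\A_n$ is either $B_n$ or $B_0\cup\dots\cup B_n$, and the triangle inequality concludes.
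\end{proof}

\begin{lem}\label{lem:rec}
Let $(F,E)$ be either $(Y_{n+1}(e),\{e':\,e'\succ e\})$ or $(N_{n+1},E_o)$. There is a random variable $Z\geq0$ such that $\|Z\|_2\leq C\varepsilon_n$ and
\[
\Big|\rS(F)-\Big(\frac1q\sum_{e'\in E}R_n(e')^2\Big)^{1/2}\Big|\leq Z,
\qquad
\rJ(F)\leq q^{-1/2}\max_{e'\in E}\rJ(Y_n(e'))+Z.
\]
\end{lem}

\begin{proof}
Define $\eta\in\ch$ by $\eta_x=q^{-1/2}D_xY_n(e')$ if $x\in\T(e')$ for some $e'\in E$, and $\eta_x=0$ otherwise. By \eqref{eq:recY}, \eqref{eq:recN} and Lemma \ref{lem:out}, we have $\|DF-\eta\|_\ch\leq C\varepsilon_n$. As the branches are disjoint,
\[
\sum_x|\eta_x|^2=\frac1q\sum_{e'\in E}\rS_{\T(e')}(Y_n(e'))^2
\quad\text{and}\quad
\sup_x|\eta_x|\leq q^{-1/2}\max_{e'\in E}\rJ(Y_n(e')).
\]
By Lemma \ref{lem:out} again, $\|R_n(e')-\rS_{\T(e')}(Y_n(e'))\|_2\leq\varepsilon_n$. The result follows from the triangle inequality.
\end{proof}

We come to the key estimate.

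\begin{lem}\label{lem:conc}
For all $n\in\N$ and all $e$, we have
\begin{equation}\label{eq:incr}
-C\varepsilon_n\leq m_{n+1}-m_n\leq C
\end{equation}
and
\begin{equation}\label{eq:conc}
\E|R_n(e)-m_n|\leq C\sqrt{1+m_n}.
\end{equation}
\end{lem}

\begin{proof}
Consider the arithmetic and quadratic means
\[
\bar R_n(e)=\frac1q\sum_{e'\succ e}R_n(e')\quad\text{and}\quad
Q_n(e)=\Big(\frac1q\sum_{e'\succ e}R_n(e')^2\Big)^{1/2},
\]
and set $\theta_n=d^{-1}\sum_{e\in E_o}\E[Q_n(e)-\bar R_n(e)]\geq0$. The law of $R_n((v,vs))$ depends only on the generator $s$. Among the successors of the $d$ edges of $E_o$, each generator occurs exactly $q$ times. Hence $d^{-1}\sum_{e\in E_o}\E[\bar R_n(e)]=m_n$, and Lemma \ref{lem:rec} gives
\[
|m_{n+1}-m_n-\theta_n|\leq C\varepsilon_n.
\]
Using this for $n$ and $n+1$, together with Lemma \ref{lem:slow}, we get $\theta_n+\theta_{n+1}\leq C$. So $0\leq\theta_n\leq C$, which proves \eqref{eq:incr}.

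Let us write $G\approx G'$ when $\E|G-G'|\leq C\sqrt{1+m_n}$. By \eqref{eq:incr}, replacing $m_n$ by $m_{n+1}$ only changes the constant. For $e'\succ e$, we have
\[
\big(R_n(e')-\bar R_n(e)\big)^2\leq q\big(Q_n(e)^2-\bar R_n(e)^2\big)\leq2q\,Q_n(e)\big(Q_n(e)-\bar R_n(e)\big).
\]
Here $\E[Q_n(e)]\leq Cm_n$ and $\E[Q_n(e)-\bar R_n(e)]\leq d\,\theta_n\leq C$. Taking square roots, and using the Cauchy--Schwarz inequality and then Lemma \ref{lem:rec}, we obtain
\begin{equation}\label{eq:chain}
R_n(e')\approx\bar R_n(e)\approx Q_n(e)\approx R_{n+1}(e)\quad\text{whenever }e'\succ e.
\end{equation}

Set $\rho_n(v)=d^{-1}\sum_{e\in E_v}R_n(e)$, so that $\rho_n(v)=U_v\rho_n(o)$ and $\E[\rho_n(v)]=m_n$. Since $d\geq3$, any two edges of $E_v$ are successors of a common edge. So \eqref{eq:chain}, for $n$ and for $n+1$, shows that for all $e$:
\begin{equation}\label{eq:R-rho}
R_n(e)\approx\rho_n(e^-)\quad\text{and}\quad R_{n+1}(e)\approx\rho_{n+1}(e^-).
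\end{equation}
Combining \eqref{eq:chain} and \eqref{eq:R-rho}, we get $\rho_n(v)\approx\rho_{n+1}(u)$ for all neighbors $u$ and $v$. If $g\in\G_2$, then $o$ and $g$ have a common neighbor, and thus $\rho_n(o)\approx U_g\rho_n(o)$. Lemma \ref{lem:poincare} gives $\rho_n(o)\approx m_n$. By invariance and \eqref{eq:R-rho}, this proves \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:large}]
For each $n\geq1$, we apply the above estimates to $f=f_n$, using only the bound $\varepsilon_j\leq C$. Let $b_n$ be the quantity $m_{n-1}$ associated with $f_n$. By \eqref{eq:L1-m}, $b_n\to\infty$. For a fixed $k\geq1$ and a fixed edge $e$, \eqref{eq:incr} and \eqref{eq:conc} give
\begin{equation}\label{eq:R-limit}
R_{n-k}(e)/b_n\longrightarrow1\quad\text{in }L^1.
\end{equation}
With $k=1$ and the first inequality of Lemma \ref{lem:rec}, we deduce that $\rS(N_n)/b_n\to\sqrt{d/q}$ in $L^1$.

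Now iterate $k$ times the second inequality of Lemma \ref{lem:rec}, and use that $\rJ\leq\rS$. For $n\geq k$, this yields
\[
\E[\rJ(N_n)]\leq q^{-k/2}\,\E\Big[\max_{e}R_{n-k}(e)\Big]+C_k,
\]
where the maximum is over the edges from $\G_{k-1}$ to $\G_k$, and $C_k$ depends only on $q$ and $k$. There are finitely many such edges. So \eqref{eq:R-limit} implies $\limsup_n\E[\rJ(N_n)]/b_n\leq q^{-k/2}$. As $k$ is arbitrary, $\E[\rJ(N_n)]/b_n\to0$.

By Lemma \ref{lem:mclt}, $N_n/b_n$ converges in distribution to $\cn(0,d/q)$, and $\sqrt{\pi/2}\,\E|N_n|/b_n$ converges to $\sqrt{d/q}$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:crit}]
Now $f$ is fixed, and we may take $\|f\|_2=1$. Fix $j\geq1$. By \eqref{eq:hn-bounds}, the polynomials $p_n=h_{n+2j}-h_n$ are uniformly bounded on $[-2\sqrt q,2\sqrt q]$. Their coefficients satisfy $\|w_n\|_\infty\leq2q^{-n/2}$. The computation leading to \eqref{eq:Sigma}, with $\psi$ replaced by $(e^{2ij\lambda}-1)\psi$, gives
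\[
\lim_{n\to\infty}\|N_{n+2j}-N_n\|_2^2=\sigma_j^2,\quad\text{where}\quad
\sigma_j^2=2\int_0^\pi|\psi(\lambda)|^2\,\frac{\sin^2j\lambda}{\sin^2\lambda}\,\nu_f(d\lambda).
\]
By Lemma \ref{lem:bounded}, $\E|N_{n+2j}-N_n|\to\sigma_j\sqrt{2/\pi}$. On the other hand, since $\varepsilon_n\to0$, \eqref{eq:incr} gives $m_{n-2j}\leq m_n+o(1)$. With \eqref{eq:L1-m}, we get
\[
\sigma_j\sqrt{2/\pi}=\lim_{n\to\infty}\E|N_{n+1}-N_{n+1-2j}|\leq C\Big(1+\liminf_{n\to\infty}m_n\Big),
\]
where $C$ does not depend on $j$. By the Riemann--Lebesgue lemma on compact subsets of $(0,\pi)$, $\liminf_j\sigma_j^2\geq2\Sigma(f)=+\infty$. Therefore $m_n\to\infty$.

The proof of Theorem \ref{theo:large} used the divergence of $\E|N_n|$ only to obtain $b_n\to\infty$. It thus applies with $f_n=f$, and shows that $\E|N_n|/m_{n-1}$ has a positive limit. Hence $\E|N_n|\to\infty$.
\end{proof}

\section{A limit theorem for martingales}\label{sec:mclt}

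We keep the notation of Section \ref{sec:jumps}. Let $\Phi$ be a convex increasing function on $[0,\infty)$ with $\Phi(0)=0$ and $\Phi(2t)\leq4\Phi(t)$. The Burkholder--Davis--Gundy inequality, see \cite[Chapter VII]{DM}, gives a finite constant $C_\Phi$ such that
\begin{equation}\label{eq:davis}
\E[\Phi(|F|)]\leq C_\Phi\,\E[\Phi(\rS(F))]\quad\text{for all }F\in L_0^2(\Omega).
\end{equation}
The case $\Phi(t)=t$ is Davis' inequality.

The next lemma is classical, and the argument is McLeish's \cite{McLeish}. We include it because we need a version with no uniform bound on second moments.

\begin{lem}\label{lem:mclt}
Let $(F^n)$ be a sequence in $L^2_0(\Omega)$ and let $\sigma\geq0$. Assume that $\rS(F^n)\to\sigma$ and $\rJ(F^n)\to0$ in $L^1$. Then $F^n$ converges in distribution to $\cn(0,\sigma^2)$, and $\E|F^n|\to\sigma\sqrt{2/\pi}$.
\end{lem}

\begin{proof}
Fix $u\in\R$. As $(F^n_t)$ is purely discontinuous, the stochastic exponential of $(iuF^n_t)$ is
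\[
\mathcal E^n_t=e^{iuF^n_t}\prod_{s\leq t}(1+iu\Delta F^n_s)\,e^{-iu\Delta F_s^n}.
\]
It is a local martingale on $[-\infty,0]$, started at $1$. Let $\tau_n$ be the first time $t$ at which $\sum_{s\leq t}(\Delta F^n_s)^2>\sigma^2+1$, with $\tau_n=0$ if there is no such time. For $t\leq\tau_n$,
\[
|\mathcal E^n_t|=\prod_{s\leq t}\big(1+u^2(\Delta F^n_s)^2\big)^{1/2}\leq e^{u^2(\sigma^2+1)/2}\big(1+|u|\,\rJ(F^n)\big).
\]
Thus $\E[\mathcal E^n_{\tau_n}]=1$, and the sequence $(\mathcal E^n_{\tau_n})$ is uniformly integrable. We have $\P(\tau_n=0)\to1$, and $(1+iy)e^{-iy}=\exp(y^2/2+O(|y|^3))$ as $y\to0$. Also $\sum_s|\Delta F_s^n|^3\leq\rJ(F^n)\,\rS(F^n)^2$, which tends to $0$ in probability. Therefore $\mathcal E^n_{\tau_n}-e^{iuF^n+u^2\sigma^2/2}$ tends to $0$ in probability, and then in $L^1$. This gives $\E[e^{iuF^n}]\to e^{-u^2\sigma^2/2}$.

The sequence $(\rS(F^n))$ is uniformly integrable. By the de la Vall\'ee-Poussin theorem, there is a convex increasing function $\Phi$ with $\Phi(0)=0$, $\Phi(t)/t\to\infty$ and $\sup_n\E[\Phi(\rS(F^n))]<\infty$. It can be chosen with a concave derivative, and then $\Phi(2t)\leq4\Phi(t)$. By \eqref{eq:davis}, $(F^n)$ is uniformly integrable, which gives the convergence of $\E|F^n|$.
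\end{proof}

\end{document}
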